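\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\dist}{dist}
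\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\h}{ht}

\title{2-Selmer groups and rational points of hyperelliptic curves\\ with two marked Weierstrass points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We order by height the hyperelliptic curves over $\Q$ of genus $g\ge2$ with two marked rational Weierstrass points. We show that the 2-Selmer groups of their Jacobians have average size at most $6$, and deduce that the average Mordell--Weil rank is at most $3/2$. The 2-Selmer sets of the curves have average size exactly $2$. For $g\ge3$, the marked points are the only rational points on a proportion at least $1-2^{2-g}$ of the curves.
\end{abstract}

\section{Introduction}

Counting orbits of reductive groups has led to bounds for Selmer groups in several families of hyperelliptic Jacobians. Bhargava and Gross \cite{BG} bound the average size of the 2-Selmer group by $3$ when one Weierstrass point is marked. Shankar and Wang \cite{SW} obtain the bound $6$ when one non-Weierstrass point is marked, and A.~N.~Shankar \cite{Sh} obtains the same bound when one point of each kind is marked. Poonen and Stoll \cite{PS} combine \cite{BG} with Chabauty's method, and show that a proportion at least $1-(12g+20)2^{-g}$ of the curves in the first family have a single rational point.

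This paper concerns curves with two marked Weierstrass points. Unlike those above, their Jacobians all have a rational point of order $2$. Oller \cite{O} uses this point to factor multiplication by $2$ into three isogenies. He proves that the Selmer groups of the first two have bounded average size, while the average for the third grows like $\log X$ over curves of height less than $X$. The resulting bound for the average rank is $O(\log\log X)$. We determine the expected upper bound for the full 2-Selmer group.

Fix $g\ge2$ and put $n=2g$. A hyperelliptic curve of genus $g$ over $\Q$, with an ordered pair of distinct rational Weierstrass points $\infty$ and $P_0$, has a unique equation
\[
C_f:\ y^2=xf(x),\qquad f(x)=x^n+a_1x^{n-1}+\dots+a_n\in\Z[x],
\]
in which $P_0=(0,0)$, the quantity $\Delta(f)=a_n\disc f$ is non-zero, and no prime $p$ has $p^{2i}\mid a_i$ for every $i$. Let $\cF$ be the set of these $f$, ordered by $\h(f)=\max_i|a_i|^{1/i}$, and let $J_f$ be the Jacobian of $C_f$. An upper bound for an average always refers to the upper limit of the averages over $\h(f)<X$.

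\begin{Theorem}\label{main}
For each $g\ge2$, the average size of $\Sel_2(J_f)$ over $f\in\cF$ is at most $6$.
\end{Theorem}

The model of Poonen and Rains \cite{PR} has mean $3$, and the torsion point should double it. We therefore expect equality, but we prove only the upper bound. In genus one the average is infinite \cite[Example 7.1]{KS}. If $J_f(\Q)$ has rank $r$, then $4r\le2^{r+1}\le\#\Sel_2(J_f)$. This gives the following.

\begin{Corollary}
For each $g\ge2$, the average rank of $J_f(\Q)$ over $f\in\cF$ is at most $3/2$.
\end{Corollary}

The \emph{2-Selmer set} $\Sel_2(C_f)$ consists of the elements of $\Sel_2(J_f)$ which, at every place $v$, come from $[P-\infty]$ for some $P\in C_f(\Q_v)$; compare \cite{BSt}. It contains the classes of $\infty$ and $P_0$.

\begin{Theorem}\label{set}
For each $g\ge2$, the average size of $\Sel_2(C_f)$ over $f\in\cF$ is $2$. For $100\%$ of $f$, this set consists of the classes of $\infty$ and $P_0$.
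\end{Theorem}

\begin{Theorem}\label{points}
For each $g\ge3$, the set of $f\in\cF$ with $C_f(\Q)=\{\infty,P_0\}$ has lower density at least $1-2^{2-g}$.
\end{Theorem}

In particular, at least half of the curves of genus three have exactly two rational points.

We now describe the proofs. In \S2 we consider the action of $\GL_n$ on pairs $(A,B)$ consisting of a quadratic form on a space and one on its dual. This is the Vinberg representation of type $C$, which Oller \cite{O} uses with the group $\GL_n/\mu_2$. In \S\S3--4 we realise Selmer elements as integral orbits, following \cite{BG}.

A count of all integral orbits is too large by a factor $\log X$, because $a_n=\det A\det B$ can be factored in many ways. However, solubility forces each of $A$ and $B$ to be rationally equivalent to the sum of a split form and a binary norm form. We call such forms principal. Each of the two conditions saves the square root of a logarithm. To obtain the constant $6$ we need an asymptotic formula for principal forms, which we prove in \S5.

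In \S6 we bound the cusp uniformly in the relative sizes of $A$ and $B$, and count orbits. The constant arises as $2+2\cdot2$. The torsion classes contribute $2$, and the other orbits contribute the product of the Tamagawa numbers of $\SO(A)$ and $\SO(B)$.

In \S7 we show that, at a prime dividing $a_n$, the points of the curve often miss a fixed fraction of the local Selmer condition. The product of the local densities is then zero, which proves Theorem \ref{set}. A vanishing product of this kind is used in \cite{Sh} for the intersection of two Selmer groups. In \S8 we prove Theorem \ref{points}.

Throughout, $N=n(n+1)/2$, and implied constants may depend on $n$. Let $\cF_p$ be the set of monic $f\in\Z_p[x]$ of degree $n$ with $p^{2i}\nmid a_i$ for some $i$. M\"obius inversion gives
\begin{equation}\label{total}
\#\{f\in\cF:\h(f)<X\}\sim2^nX^N\prod_p\Vol(\cF_p).
\end{equation}

\section{A representation of $\GL_n$}

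Let $\cS$ be the space of symmetric $n\times n$ matrices, and let $\GL_n$ act on $W=\cS\times\cS$ by
\[
\gamma\cdot(A,B)=(\gamma A\gamma^t,\ \gamma^{-t}B\gamma^{-1}).
\]
The operator $T=-BA$ is self-adjoint for $A$, and $T^t=-AB$ is self-adjoint for $B$. The characteristic polynomial $f$ of $T$ is invariant, and $a_n=\det A\det B$. We call the pair \emph{regular} if $\Delta(f)\ne0$.

\subsection{Orbits over a field}
Let $k$ be a field of characteristic zero, and let $f\in k[x]$ be monic of degree $n$ with $\Delta(f)\neq0$. Write $L=k[x]/(f)=k[\theta]$. For $\alpha\in L^\times$, define a bilinear form on $L$ by
\[
A_\alpha(u,u')=\Tr_{L/k}\frac{\alpha uu'}{\theta f'(\theta)}.
\]
Its determinant is $(-1)^ga_nN_{L/k}(\alpha)$ modulo squares.

\begin{Proposition}\label{orbits}
The $\GL_n(k)$-orbits with invariant $f$ are in bijection with $L^\times/L^{\times2}$. The class $\alpha$ corresponds to $(A,T)=(A_\alpha,\theta)$, and its stabilizer is $\mu_2(L)$. If $(A,B)$ has class $\alpha$, then $(B,A)$ has class $-\theta\alpha$.
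\end{Proposition}

\begin{proof}
Since $B=-TA^{-1}$, such a pair is the same as a non-degenerate form $A$ and a self-adjoint operator $T$ with characteristic polynomial $f$. The operator makes $k^n$ a free $L$-module of rank one. The non-degenerate forms on $L$ for which $\theta$ is self-adjoint are the $A_\alpha$, and changing the generator by $\lambda\in L^\times$ multiplies $\alpha$ by $\lambda^2$. Finally, the map $u\mapsto Au$ carries $T$ to $T^t$ and pulls $B$ back to $ABA=-AT$.
\end{proof}

\subsection{A change of variables}
Let $dv$ and $df$ be the coordinate volume forms on $W$ and on the space of monic polynomials, and let $d\gamma=(\det\gamma)^{-n}\prod d\gamma_{ij}$.

\begin{Proposition}\label{jac}
Let $k$ be $\R$ or $\Q_p$, and let $\Psi\ge0$ be measurable on $W(k)$. Then
\[
\int_{W(k)}\Psi\,dv=|2|_k^n\int\sum_{v}\frac1{\#\Stab_k(v)}\int_{\GL_n(k)}\Psi(\gamma v)\,d\gamma\,df,
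\]
where $v$ runs over representatives for the orbits with invariant $f$.
\end{Proposition}

\begin{proof}
We must compute the Jacobian of $(\gamma,f)\mapsto\gamma\cdot s(f)$, where $s$ is a local section of the invariant map. As $dv$ is invariant and $\GL_n$ is unimodular, it depends neither on $\gamma$ nor on $s$. We may therefore extend $k$, and take $\gamma=1$ and $s(f)=(I,-\diag(\theta_1,\dots,\theta_n))$. For $i<j$, the entries $(A_{ij},B_{ij})$ have Jacobian $\pm(\theta_i-\theta_j)$ with respect to $(\gamma_{ij},\gamma_{ji})$. The entries $(A_{ii},B_{ii})$ have Jacobian $\pm2$ with respect to $(\gamma_{ii},\theta_i)$. Since $df=\pm\prod_{i<j}(\theta_i-\theta_j)\prod d\theta_i$, the result is $\pm2^n$.
\end{proof}

\section{Connection with hyperelliptic curves}

Put $F=xf$ and $L'=k[x]/(F)=k\times L$. We write $\theta$ also for the image of $x$ in $L'$. We use the following standard facts on descent \cite{St}. There is an injection $\delta'$ of $J_f(k)/2J_f(k)$ into the classes of square norm in $L'^\times/L'^{\times2}$. It sends the class of $\sum_i((x_i,y_i)-\infty)$ to $\prod_i(x_i-\theta)$ when all $y_i\neq0$. Projecting to $L$ gives an injection
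\[
\delta:J_f(k)/2J_f(k)\longrightarrow L^\times/L^{\times2}=H^1(k,J_f[2]),
\]
and $J_f[2](k)\cong\mu_2(L)$. The torsion point $\tau=[P_0-\infty]$ has $\delta(\tau)=-\theta$. At every place $v$ of $\Q$,
\begin{equation}\label{euler}
\#\bigl(J_f(\Q_v)/2J_f(\Q_v)\bigr)=|2|_v^{-g}\,\#J_f[2](\Q_v).
\end{equation}
A class, or the corresponding orbit, is \emph{soluble} if it lies in the image of $\delta$. Thus $\Sel_2(J_f)$ is the set of rational orbits with invariant $f$ that are soluble over every $\Q_v$.

\subsection{Soluble orbits}
Let $\HH$ denote the hyperbolic plane.

\begin{Definition}
A non-degenerate $A\in\cS(k)$ is \emph{principal} if it is isometric to $\HH^{g-1}\oplus\langle1,-d\rangle$, where $d=(-1)^g\det A$.
\end{Definition}

\begin{Proposition}\label{principal}
If $(A,B)$ is soluble over $k$, then $A$ and $B$ are principal. The same holds over $\Q$ if the class of $(A,B)$ lies in $\Sel_2(J_f)$.
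\end{Proposition}

\begin{proof}
For $\alpha'$ in the image of $\delta'$, the form
\begin{equation}\label{BGform}
(u,u')\longmapsto\Tr_{L'/k}\bigl(\alpha'uu'/F'(\theta)\bigr)
\end{equation}
on $L'$ is split \cite[Proposition 5.2]{BG}. Its determinant is $(-1)^g$, so it is isometric to $\HH^g\oplus\langle1\rangle$. It is also the orthogonal sum of $A_\alpha$ and a line, and the line must be $\langle d\rangle$. Witt cancellation shows that $A=A_\alpha$ is principal. The class $-\theta\alpha$ is soluble as well, so $B$ is principal by Proposition \ref{orbits}. The last assertion follows from the Hasse--Minkowski theorem.
\end{proof}

\subsection{Distinguished orbits}
A regular rational orbit, or its class, is \emph{distinguished} if the class lies in $\Q^\times L^{\times2}\cup\theta\,\Q^\times L^{\times2}$.

\begin{Lemma}\label{distcrit}
Let $(A,B)\in W(\Q)$ be regular. If $(AT^j)_{11}=0$ for $0\le j\le n-2$, or if $(T^jB)_{nn}=0$ for $0\le j\le n-2$, then $(A,B)$ is distinguished.
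\end{Lemma}

\begin{proof}
The elements $z\in L$ with $\Tr(z\theta^j/f'(\theta))=0$ for $0\le j\le n-2$ are the constants. In the first case, let $e\in L$ correspond to the first basis vector. Then $\alpha e^2/\theta\in\Q$. This constant is non-zero since $L$ is reduced, so $\alpha\in\theta\,\Q^\times L^{\times2}$. In the second case, apply the same argument to $(B,A)$ and the last basis vector.
\end{proof}

\section{Orbits over arithmetic bases}

\subsection{Integral representatives}
Let $\Lambda\subset L$ be a lattice over $\Z$ or $\Z_p$, with dual $\Lambda^\#$ for $A_\alpha$. In a basis of $\Lambda$, both $A$ and $B$ are integral exactly when
\begin{equation}\label{sandwich}
\theta\Lambda^\#\subset\Lambda\subset\Lambda^\#.
\end{equation}
The first part of the next proof is the argument of \cite{BG}. We give it because we need the case $p=2$ without any condition on the coefficients.

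\begin{Proposition}\label{integral}
If $f\in\Z_p[x]$ and $\Delta(f)\ne0$, then every soluble orbit over $\Q_p$ with invariant $f$ meets $W(\Z_p)$.
\end{Proposition}

\begin{proof}
Let $R=\Z_p[x]/(F)$. Call $\alpha'\in L'^\times$ \emph{good} if some fractional $R$-ideal is self-dual for \eqref{BGform}. The element $1$ is good, and goodness is preserved by multiplication by squares and by $R^\times$. We claim that the image of $\delta'$ consists of good classes.

Every point of $J_f(\Q_p)$ has the form $[D-(\deg D)\infty]$, with $D$ effective of degree at most $g$. More generally, allow any effective $D$ whose part with integral $x$-coordinates has degree $m\le g$. We argue by induction on $m$.

If $(x,y)$ is a point over a finite extension $K$ and $x$ is not integral, then $x$ has even valuation, since $F$ is monic of odd degree. The contribution of this point to $\delta'$ is $N_{K/\Q_p}(x)N_{K/\Q_p}(1-\theta/x)$, which lies in $\Q_p^{\times2}R^\times$. We may thus discard such points; this settles the case $m=0$. Since $2J_f(\Q_p)$ is open, we may move the remaining points slightly and assume that $D=\sum_{i=1}^m(x_i,y_i)$, with the $x_i$ distinct and the $y_i$ non-zero.

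Put $U=\prod(x-x_i)$, and let $V\in\Q_p[x]$ have degree less than $m$ and satisfy $V(x_i)=y_i$. Then $F-V^2=UU_1$, with $U_1$ monic. If $V\notin\Z_p[x]$, a primitive multiple of $F-V^2$ has reduction of degree at most $2m-2$. So $U_1$ has at most $m-2$ integral roots. The remaining zeros of $y-V(x)$ form a divisor with the same image under $\delta'$ as $D$, and the inductive hypothesis applies to it. If $V\in\Z_p[x]$, let $I=(U(\theta),V(\theta))$. Then $I^2\subset U(\theta)R$, and
\[
[R:I]^2=\Bigl|\prod_iy_i\Bigr|_p^{-2}=|N_{L'/\Q_p}U(\theta)|_p^{-1}.
\]
Hence $I$ is self-dual for $\alpha'=\pm U(\theta)^{-1}$. This proves the claim.

Now let $I\subset\Q_p\times L$ be a self-dual ideal, and put $\Lambda=I\cap L$. Then $\Lambda^\#$ is the projection of $I$ to $L$. Therefore $\Lambda\subset\Lambda^\#$ and $\theta\Lambda^\#=\theta I\subset\Lambda$.
\end{proof}

For regular $v\in W(\Q_p)$, let $m_p(v)$ be the number of $\Z_p$-lattices satisfying \eqref{sandwich}. Each such lattice is a $\Z_p[\theta]$-module, so it has bounded index in the fractional ideal of the maximal order that it generates. The inclusions \eqref{sandwich} leave finitely many choices for that ideal. Thus $m_p(v)$ is finite, and it equals $1$ if $v$ is integral and $p\nmid\Delta(f)$.

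A $\Z$-lattice is determined by its completions, which may be prescribed at finitely many primes. So every Selmer element $v$ has an integral representative. Its integral orbits correspond to the orbits of $\mu_2(L)$ on a set of $\prod_pm_p(v)$ lattices. Summing over these integral orbits, we obtain
\begin{equation}\label{weights}
\sum_{v'}\frac1{\#\Stab_\Z(v')}\prod_p\frac1{m_p(v')}=\frac1{\#J_f[2](\Q)}.
\end{equation}

\subsection{Distinguished Selmer elements}

\begin{Proposition}\label{dist}
The average number of distinguished elements of $\Sel_2(J_f)$ other than $1$ and $-\theta$ is zero.
\end{Proposition}

\begin{proof}
As $-\theta\in\Sel_2(J_f)$, it suffices to show that there are $o(X^N)$ pairs $(f,c)$ with $\h(f)<X$, with $c\ne1$ a squarefree integer, and with $c\in\Sel_2(J_f)$.

For such a pair, both $A_1$ and $cA_1$ are principal. Hence $c$ is represented by $\langle1,-a_n\rangle$, so $a_n$ is a norm from $\Q(\sqrt c)$. For fixed $c$, this holds for $o(X^N)$ polynomials.

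Next let $p$ be an odd prime dividing $c$. We claim that $f\bmod p$ has no simple non-zero root in $\overline\F_p$. Otherwise $\Z_p[\theta]$ has a factor which is an unramified discrete valuation ring, and in which $\theta f'(\theta)$ is a unit. By \eqref{sandwich}, the corresponding component of the lattice from Proposition \ref{integral} is self-dual. This forces $v_p(c)$ to be even, a contradiction.

The polynomials with no simple non-zero root lie in finitely many families $x^{e_0}\prod_j(x-r_j)^{e_j}$, with $e_j\ge2$ for $j\ge1$. Each family has at most $g<n-1$ parameters. So a non-zero $Q\in\Z[a_1,\dots,a_{n-1}]$ vanishes identically on all of them. The positive odd part $c'$ of $c$ then divides both $Q$ and $\disc f$. As a polynomial in $a_n$, the latter has degree $n-1$ and leading coefficient $\pm n^n$.

The pairs with $K<c'\le X^{1/2}$ therefore number $O(X^N\sum_{c'>K}c'^{-2+\epsilon})$. If $c'>X^{1/2}$ and $Q\neq0$, then for given $a_1,\dots,a_{n-1}$ there are $O(X^\epsilon)$ choices of $c$, and for each of these $O(X^{n-1/2+\epsilon})$ choices of $a_n$. If $Q=0$, there are $O(X^{N-1})$ choices of $f$ and $O(X^\epsilon)$ choices of $c$. Letting $X$ and then $K$ tend to infinity proves the proposition.
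\end{proof}

\section{Counting principal forms}

The upper bound in this section is Serre's sieve \cite{Se}. The asymptotic formula combines it with Siegel's mass formula and with the equidistribution of forms of given determinant, as in \cite{EO}. For the analogous formula for isotropic ternary forms, see Gamburd, Ghosh, Sarnak and Whang \cite{GGSW}.

\subsection{Local densities and an upper bound}
Let $p$ be odd and $A\in\cS(\Z_p)$. If $p\nmid\det A$, then $A$ is principal. If $p\,\|\det A$, then $A\cong U\oplus\langle pu\rangle$ with $U$ unimodular, and $A$ is principal exactly when $(-1)^{g-1}\det U$ is a square. This condition depends only on $A\bmod p$. Since $n-1$ is odd, scaling by a non-residue reverses it. It therefore holds for exactly half of the matrices of rank $n-1$ over $\F_p$.

Matrices of corank at least two have codimension three, and $t\mapsto\det(A+tI)$ is monic of degree $n$. So for every $p$ and every $e\ge2$,
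\begin{equation}\label{nu}
\nu(p^e):=\Vol\{A\in\cS(\Z_p):p^e\mid\det A\}\ll\min(p^{-2},p^{-e/n})\le p^{-3/2-e/(4n)}.
\end{equation}

\begin{Lemma}\label{sieve}
A product of intervals in $\cS(\R)$, of volume $V$ and with all sides at least $S\ge2$, contains $O(V/\sqrt{\log S})$ integral matrices that are principal over $\Q$.
\end{Lemma}

\begin{proof}
For each odd $p$, these matrices avoid a set of classes modulo $p^2$ of density $\omega_p=1/(2p)+O(p^{-2})$. For odd squarefree $q\le S^{1/2}$, the box contains $V(1+O(q^2/S))\prod_{p\mid q}\omega_p$ points lying in the excluded classes for all $p\mid q$. Apply Selberg's sieve with the primes up to $S^{1/10}$.
\end{proof}

\subsection{An asymptotic formula}
Let $\mu_\infty$ be Lebesgue measure restricted to the principal real forms. Let $\mu_p$ be $(1-1/p)^{-1/2}$ times Haar measure, restricted to the principal forms in $\cS(\Z_p)$. The mass of $\mu_p$ is $1+O(p^{-2})$, so $\mu=\mu_\infty\times\prod_p\mu_p$ is a Radon measure on $\cS(\R)\times\cS(\widehat\Z)$.

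\begin{Theorem}\label{asymp}
For each continuous, compactly supported $\Psi$ on $\cS(\R)\times\cS(\widehat\Z)$,
\[
\lim_{Y\to\infty}\frac{\sqrt{\pi n\log Y}}{Y^N}\sum_{A\in\cS(\Z)\ \mathrm{principal}}\Psi(A/Y,A)=2\int\Psi\,d\mu.
\]
\end{Theorem}

We use the following consequence of the theorem of Mozes and Shah \cite{MS}; see \cite[\S1.2 and Theorem 1.3]{EMV}. Let $\Gamma\subset\SL_n(\Z)$ be a congruence subgroup, and let $H^0$ be the identity component of the orthogonal group of an indefinite real form in $n\ge3$ variables. Then every sequence of distinct closed $H^0$-orbits of finite volume becomes equidistributed in $\Gamma\backslash\SL_n(\R)$. Principal real forms are indefinite because $g\ge2$.

\begin{proof}
By linearity and approximation, we may assume that $\Psi=\phi\otimes\psi$, where $\psi=\prod\psi_p$ is the indicator function of a residue class modulo some $M$. A compact part of the locus $\det=0$ can be covered by cubes of arbitrarily small total volume. By Lemma \ref{sieve}, we may therefore assume that the support of $\phi$ avoids this locus.

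Let $\sigma_\infty$ be the density of the push-forward of $\phi\,d\mu_\infty$ under $\det$. It is continuous, with compact support in $\R^\times$. Let $\sigma_p$ be the density of the push-forward of $\psi_p\,dA$ restricted to principal forms. It is locally constant on $\Z_p\setminus\{0\}$. Put $\fS(d)=\prod_p\sigma_p(d)$.

\smallskip\noindent\emph{Step 1: fixed determinant.}
Only determinants $d$ with $|d|\asymp Y^n$ occur. We claim that their contributions are
\begin{equation}\label{fixed}
\sum_{\substack{A\ \mathrm{principal}\\ \det A=d}}\phi(A/Y)\psi(A)=2Y^{N-n}\fS(d)\bigl(\sigma_\infty(d/Y^n)+\epsilon(d,Y)\bigr),
\end{equation}
where $\epsilon(d,Y)$ is bounded, and tends to zero as $Y\to\infty$ uniformly over $d$ with bounded squarefull part.

Let $G=\SL_n(\R)$, and let $\Gamma$ be the principal congruence subgroup of level $M$. The principal real forms of determinant $d$ form a single orbit $G\cdot|d|^{1/n}A_0$, where $A_0$ depends only on the sign of $d$. Let $H$ be the stabilizer of $A_0$. The integral principal forms of determinant $d$ in our residue class make up finitely many $\Gamma$-orbits. These correspond to closed $H$-orbits $O_i\subset\Gamma\backslash G$ of finite volume.

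Choose $\tilde\phi\in C_c(G)$ with $\int_H\tilde\phi(\gamma h)\,dh=\phi(\gamma\cdot|d|^{1/n}A_0/Y)$. As $d/Y^n$ stays in a compact subset of $\R^\times$, we may choose these functions in a compact family with common compact support. By unfolding, the left side of \eqref{fixed} is the sum of the integrals over the $O_i$ of the bounded function $x\mapsto\sum_{\gamma\in\Gamma}\tilde\phi(\gamma x)$.

An $H^0$-orbit in $O_i$ determines the corresponding form up to scalars and $\Gamma$. If the squarefull part of $d$ is bounded, so is the content of the form. Hence any given orbit occurs for only finitely many such $d$. By equidistribution, the mean over each $O_i$ differs by $o(1)$ from the mean over $\Gamma\backslash G$. For arbitrary $d$, it differs by $O(1)$.

If we replace every orbit mean by the mean over $\Gamma\backslash G$, we obtain exactly the average over $\gamma\in\Gamma\backslash G$ of $\sum_A\phi(\gamma^{-1}\cdot A/Y)\psi(A)$. The principal rational forms of determinant $d$ form one $\SL_n(\Q)$-orbit, and likewise over each $\Q_v$. By strong approximation, this average is an integral over $\SL_n(\Q)\backslash\SL_n(\mathbb A)$. The Tamagawa numbers of $\SL_n$ and $\SO(A)$ are $1$ and $2$, so the integral unfolds to $2Y^{N-n}\sigma_\infty(d/Y^n)\fS(d)$. This is Weil's form of Siegel's formula \cite{W}. As it holds for every $\phi$, it also determines $\sum_i\Vol(O_i)$, and \eqref{fixed} follows.

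\smallskip\noindent\emph{Step 2: large squarefull parts.}
Suppose $p\nmid2M$. If $p\nmid d$, then
\[
\sigma_p(d)=p^{1-N}\,\#\SL_n(\F_p)/\#\SO(A)(\F_p)=1+O(p^{-2}),
\]
since $n\ge4$. If $p\,\|\,d$, then \S5.1 shows that $\sigma_p(d)$ is a number $\rho(p)=\frac12+O(1/p)$ independent of $d$. Set $\rho(p)=1$ for $p\mid2M$, and extend $\rho$ to a multiplicative function supported on squarefree integers.

For any $p$, the function $\sigma_p$ is at most the density obtained by taking $\psi_p=1$. That density is invariant under $\Z_p^{\times2}$. Hence $\sigma_p(d)\le8p^e\nu(p^e)$ when $p^e\,\|\,d$. If $d$ has squarefull part $q$, we conclude that
\[
\fS(d)\ll q\,b(q)\rho(|d|/q),\qquad b(q)=\prod_{p^e\|q}8\nu(p^e).
\]
Put $\eta=1/(16n)$. By \eqref{nu}, the sum of $b(q)q^{2\eta}$ over squarefull $q$ converges. Also $\sum_{m\le D/q}\rho(m)\ll q^{\eta-1}D/\sqrt{\log D}$. Therefore the integers $0<|d|\le D$ with $q>K$ contribute
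\begin{equation}\label{tail}
O\bigl(K^{-\eta}D/\sqrt{\log D}\bigr)
\end{equation}
to $\sum\fS(d)$.

\smallskip\noindent\emph{Step 3: the sum over determinants.}
Fix $z>2M$. Consider $d=\pm qm$, where $q$ is now a fixed positive integer composed of primes at most $z$, and $m$ is squarefree and composed of primes greater than $z$. Then $\prod_{p>z}\sigma_p(d)=\rho(m)(1+O(1/z))$. The product over $p\le z$ depends only on the sign and on $m$ modulo some $Q$, whose prime factors we take to be all the primes up to $z$. For $a$ prime to $Q$, the Selberg--Delange theorem \cite[Chapter II.5]{T}, applied with Dirichlet characters, gives
\[
\sum_{\substack{m\le x\\ m\equiv a\ (Q)}}\rho(m)\sim\frac{x}{\varphi(Q)\sqrt{\pi\log x}}\prod_{p\le z}\Bigl(1-\frac1p\Bigr)^{1/2}\prod_{p>z}\Bigl(1+\frac{\rho(p)}p\Bigr)\Bigl(1-\frac1p\Bigr)^{1/2}.
\]
The last product is $1+O(1/z)$. Sum over $a$ and over an increasing finite set of $q$, and then let $z\to\infty$. The omitted terms are controlled by \eqref{tail}. For either sign we obtain
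\[
\sum_{0<\pm d\le D}\fS(d)=\frac D{\sqrt{\pi\log D}}\Bigl(\prod_p\Bigl(1-\frac1p\Bigr)^{-1/2}\int_{\Z_p}\sigma_p+o(1)\Bigr).
\]
The product equals $\prod_p\int\psi_p\,d\mu_p$. The theorem now follows from \eqref{fixed} and \eqref{tail}, on approximating $\sigma_\infty$ by step functions.
\end{proof}

\section{Counting integral orbits}

Consider the pairs $(f,\alpha)$ with $f\in\cF_p$, $\Delta(f)\ne0$ and $\alpha\in L^\times/L^{\times2}$. By Krasner's lemma, they form a finite covering space of the set of such $f$. The class of a regular element of $W(\Z_p)$ varies continuously in this space, and so does the descent map.

A \emph{local condition} $\cL_p$ is a closed subset of this space consisting of soluble classes. The set of all soluble classes is an example, since the Jacobians form a proper family. The \emph{density} of a local condition is
\[
\lambda(\cL_p)=\frac1{\Vol(\cF_p)}\int_{\cF_p}\frac{\#\cL_p(f)}{\#(J_f(\Q_p)/2J_f(\Q_p))}\,df.
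\]

\begin{Theorem}\label{count}
Let local conditions $\cL_p$ be given for $p$ in a finite set $S$. Let $s(f)$ be the number of non-distinguished elements of $\Sel_2(J_f)$ that lie in $\cL_p(f)$ for all $p\in S$. Then the average of $s(f)$ over $\cF$ is at most $4\prod_{p\in S}\lambda(\cL_p)$.
\end{Theorem}

The proof occupies this section. For $p\notin S$, let $\cL_p$ consist of all soluble classes. Define $w_p$ on $W(\Z_p)$ to be $1/m_p$ on regular elements whose class lies in $\cL_p$, and zero elsewhere. Integrality on a given lattice is an open condition, so $w_p$ is upper semicontinuous on the regular locus. For $v\in W(\Z)$, put $w(v)=\prod_pw_p(v)$ if $v$ is regular and not distinguished, and $w(v)=0$ otherwise.

\subsection{Fundamental domains}
We use the averaging method of Bhargava and Shankar \cite{BS}. Every regular real orbit has a block diagonal representative $(A,T)$. A real root $\theta_i$ gives a block $(\pm1,\theta_i)$, and a pair of roots $a\pm bi$ gives a block
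\[
\left(\begin{pmatrix}0&1\\1&0\end{pmatrix},\ \begin{pmatrix}a&-b\\b&a\end{pmatrix}\right).
\]
Solubility depends only on the signs and on the order of the real roots of $xf$. So the soluble real orbits of height less than $1$ have a bounded semialgebraic set $\mathcal R$ of representatives. Fix a compact semialgebraic neighbourhood $G_0$ of the identity in $\GL_n(\R)$, and put
\[
\Phi(v)=\frac{\#\{\gamma\in G_0:\gamma^{-1}v\in\mathcal R\}}{\Vol(G_0)\,\#\Stab_\R(v)}
\]
for regular $v$, and $\Phi(v)=0$ otherwise. This function is bounded, compactly supported and Riemann integrable. The integral $\int\Phi(\gamma^{-1}v)\,d\gamma$ equals $1$ if $v$ is soluble of height less than $1$, and is zero otherwise.

Let $\cD$ be a fundamental domain for $\SL_n(\Z)\backslash\SL_n(\R)$ contained in a Siegel set. A fundamental domain for $\GL_n(\Z)\backslash\GL_n(\R)$ consists of the elements $\gamma=rh$, with $r>0$ and $h\in\cD$. Put $Y_1=r^2\sqrt X$ and $Y_2=X/Y_1$. Then $d\gamma=\frac n2\,dh\,dY_1/Y_1$, where $dh$ is normalised so that $\Vol(\cD)\prod_p\Vol(\SL_n(\Z_p))=1$. Unfolding and using \eqref{weights}, we find
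\begin{equation}\label{average}
\sum_{\substack{f\in\cF\\ \h(f)<X}}\frac{s(f)}{\#J_f[2](\Q)}=\frac n2\int_0^\infty\!\!\int_{\cD}M(h,Y_1)\,dh\,\frac{dY_1}{Y_1},
\end{equation}
where
\[
M(h,Y_1)=\sum_{(A,B)\in W(\Z)}w(A,B)\,\Phi\bigl(h^{-1}\cdot(A/Y_1,B/Y_2)\bigr).
\]
By Proposition \ref{principal}, only pairs of principal forms contribute.

By reduction theory, there is a compact set $\Omega$ such that each $h\in\cD$ lies in $t\Omega$, for some $t=\diag(t_1,\dots,t_n)$ with $0<t_1\le\dots\le t_n$ and $\det t=1$. The set of $h$ for which $t$ is within a bounded factor of a given value has measure $O(\beta(t))$, where $\beta(t)=\prod_{i<j}t_i/t_j$. In particular, $\beta(t)^{-1}(t_1/t_n)^\epsilon$ is integrable on $\cD$ for every $\epsilon>0$.

\subsection{The cusp}
Put $\kappa=1/(4n^2)$.

\begin{Lemma}\label{comb}
Let $\ell\ge0$, and let $v_1\le\dots\le v_n$ be real numbers such that, for all $i$,
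\begin{equation}\label{cone}
0\le v_i+v_{n+1-i}\le\ell,\qquad v_{i+1}-v_i\le\ell,\qquad v_n-v_1\le(n-\tfrac32)\ell.
\end{equation}
Then
\[
E:=\sum_{i\le j}\dist(v_i+v_j,[0,\ell])-\sum_{i<j}(v_j-v_i)\le-\kappa(v_n-v_1).
\]
\end{Lemma}

\begin{proof}
For $x\in\R^n$, put $F_x(s)=\#\{i:x_i\le s\}$. Expanding $|a-b|=\int(1_{a\le s}-1_{b\le s})^2ds$ gives
\[
\int(F_x-F_y)^2=\sum_{i,j}\Bigl(|x_i-y_j|-\tfrac12|x_i-x_j|-\tfrac12|y_i-y_j|\Bigr).
\]
Let $P=F_{-v}-F_v$ and $Q=F_v-F_{\ell-v}$. Since $2\dist(s,[0,\ell])=|s|+|s-\ell|-\ell$, we have
\[
E=\tfrac14\int(P^2+Q^2)-\tfrac14n^2\ell+\sum_i\dist(v_i,[0,\ell/2]).
\]
The first condition in \eqref{cone} says that $P\ge0$ and $Q\ge0$. Thus
\[
\int(P^2+Q^2)\le\int(F_{-v}-F_{\ell-v})^2=n^2\ell-2\sum_{i<j}\min(\ell,v_j-v_i).
\]
For $i\le g$, put $i'=n+1-i$ and $D_i=v_{i'}-v_i$. The midpoint of $v_i$ and $v_{i'}$ lies in $[0,\ell/2]$. By convexity in the midpoint, the distances of these two numbers from $[0,\ell/2]$ have sum at most $\frac12D_i+\frac12(D_i-\ell)_+$. Grouping the pairs of indices by their outermost member, we obtain $2E\le-\sum_{i\le g}S_i$, where
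\[
S_i=\sum_{i<j<i'}\bigl(\min(\ell,v_j-v_i)+\min(\ell,v_{i'}-v_j)\bigr)-2(D_i-\ell)_+.
\]

If $D_i\le\ell$, then $S_i=(n-2i)D_i$. Suppose $D_i>\ell$, and write $e_j=v_{j+1}-v_j\le\ell$. The first minimum is at least $\max(e_i,e_{j-1})$, and the second is at least $e_j$. Hence
\[
S_i\ge(\ell-e_i)+(\ell-e_{i'-1})+\sum_{i<j<i'}(e_i-e_{j-1})_+\ge\max_{i\le j<i'}(\ell-e_j).
\]
So every $S_i$ is non-negative. By the last condition in \eqref{cone}, some $j$ has $\ell-e_j\ge\ell/(2n-2)$. As $n\ge4$, in both cases $S_1\ge D_1/(2n^2)$.
\end{proof}

\begin{Proposition}\label{cusp}
We have $M(h,Y_1)=0$ unless $Y_1,Y_2\gg1$. Moreover,
\[
M(h,Y_1)\ll\frac{X^N\beta(t)^{-1}(t_1/t_n)^{\kappa/2}}{\sqrt{\log(2+Y_1)\log(2+Y_2)}}.
\]
\end{Proposition}

\begin{proof}
The first assertion holds because $\det A$ and $\det B$ are non-zero integers. Put $\ell=\log X$ and $v_i=\log t_i+\frac12\log Y_1$. Every pair that contributes satisfies
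\begin{equation}\label{box}
A_{ij}\ll e^{v_i+v_j},\qquad B_{ij}\ll e^{\ell-v_i-v_j},
\end{equation}
and therefore $T_{ij}\ll e^{\ell+v_j-v_i}$. Suppose there is such a pair. We check that \eqref{cone} holds with errors $O(1)$.

If $v_i+v_{n+1-i}$ is sufficiently negative, then $A$ has a zero block of size $i\times(n+1-i)$ and is singular. The same argument for $B$ gives the upper bound in the first condition.

If $v_{i+1}-v_i-\ell$ is sufficiently large, then $T$ preserves the span of the first $i$ basis vectors, and $T^t$ preserves the span of the others. These operators are self-adjoint with distinct eigenvalues. So $A$ is non-degenerate on the first subspace and $B$ on the second. This gives $2v_i\ge-O(1)$ and $2v_{i+1}\le\ell+O(1)$, a contradiction.

Finally, $(AT^j)_{11}\ll e^{2v_1+j\ell}$ and $(T^jB)_{nn}\ll e^{(j+1)\ell-2v_n}$. The pair is not distinguished. Lemma \ref{distcrit} then gives $2v_1\ge-(n-2)\ell-O(1)$ and $2v_n\le(n-1)\ell+O(1)$, which imply the third condition.

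A point satisfying the defining inequalities of a polyhedral cone with bounded errors lies at bounded distance from the cone. The function $E$ is Lipschitz, so Lemma \ref{comb} gives $e^E\ll(t_1/t_n)^\kappa$. The number of integral pairs in the box \eqref{box} is therefore
\[
\ll\prod_{i\le j}\max(1,e^{v_i+v_j})\max(1,e^{\ell-v_i-v_j})=X^N\beta(t)^{-1}e^E\ll X^N\beta(t)^{-1}(t_1/t_n)^\kappa.
\]
If $Y_1\ge4$ and $t_n/t_1\le Y_1^{1/4}$, then all sides of the box for $A$ are $\gg Y_1^{1/2}$. Lemma \ref{sieve} then saves a factor $\sqrt{\log(2+Y_1)}$. Otherwise this factor is $O((t_n/t_1)^{\kappa/4})$. The same applies independently to $B$, and the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{count}}
Substitute $Y_1=X^u$ in \eqref{average}. By Proposition \ref{cusp}, the range $u\notin(0,1)$ contributes $O(X^N/\sqrt{\log X})$. For $0<u<1$, the quantity $X^{-N}(\log X)M(h,X^u)$ is bounded by a constant multiple of
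\[
\beta(t)^{-1}(t_1/t_n)^{\kappa/2}\bigl(u(1-u)\bigr)^{-1/2},
\]
which is integrable. By Fatou's lemma, we may take the upper limit inside the integral.

Fix $h$ and $u$. On pairs of principal forms, bound $w$ by $\prod_{p\le z}w_p$. The function $\Phi\otimes\prod_{p\le z}w_p$ is bounded and compactly supported, and it agrees almost everywhere with its upper semicontinuous envelope. Theorem \ref{asymp} asserts the convergence of measures, so it applies to the product of the sums over $A$ and $B$, and gives an upper bound for this function. The measure $\mu_\infty$ is invariant under $\SL_n(\R)$. Letting $z\to\infty$, we obtain
\[
\limsup_{X\to\infty}\frac{\log X}{X^N}M(h,X^u)\le\frac{4I}{\pi n\sqrt{u(1-u)}},\qquad I=\int\Phi\,dv\ \prod_p\Bigl(1-\frac1p\Bigr)^{-1}\int w_p\,dv.
\]

Proposition \ref{jac}, Proposition \ref{integral} and \eqref{euler} give
\[
\int\Phi\,dv=2^{n-g}\cdot2^n,\qquad\int w_p\,dv=|2|_p^{n-g}\Vol(\GL_n(\Z_p))\Vol(\cF_p)\lambda(\cL_p).
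\]
For the second formula, note that the $\gamma$ with $\gamma v\in W(\Z_p)$ form $m_p(v)$ cosets of $\GL_n(\Z_p)$. Since $\Vol(\GL_n(\Z_p))=(1-1/p)\Vol(\SL_n(\Z_p))$, we have
\[
\Vol(\cD)\,I=2^n\prod_p\Vol(\cF_p)\prod_{p\in S}\lambda(\cL_p).
\]
Now $\int_0^1(u(1-u))^{-1/2}du=\pi$. So the right side of \eqref{average} is at most $(2\Vol(\cD)I+o(1))X^N$. By \eqref{total}, the average of $s(f)/\#J_f[2](\Q)$ is at most $2\prod_{p\in S}\lambda(\cL_p)$.

If $f$ is irreducible, then $\#J_f[2](\Q)=2$. For reducible $f$, use $\#J_f[2](\Q)\le2^n$, and apply the bound just proved with the condition that $f\bmod p$ be reducible at many large primes. These conditions have densities tending to $1-1/n$. Hence reducible polynomials contribute zero to the average of $s(f)$. This proves Theorem \ref{count}.\qed

\section{Selmer groups}

\subsection{The average size of the 2-Selmer group}
Take $S=\emptyset$ in Theorem \ref{count}. The non-distinguished Selmer elements contribute at most $4$ to the average. By Proposition \ref{dist}, the distinguished ones contribute at most $2$. This proves Theorem \ref{main}.\qed

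\subsection{The 2-Selmer set}
For $j\ge0$, define
\[
\cL_{p,j}(f)=\{\delta(\xi):\xi\in J_f(\Q_p),\ 2^j\xi=[P-P_0]\text{ for some }P\in C_f(\Q_p)\}.
\]
This set is closed by properness, so it is a local condition. We need $j=0$ here, and $j\ge1$ in \S8.

\begin{Proposition}\label{diverge}
For each $j\ge0$, we have $\prod_p\lambda(\cL_{p,j})=0$.
\end{Proposition}

\begin{proof}
Let $p$ be odd. Suppose that $p\,\|\,a_n$ and that $f\bmod p=xf_1(x)$ is separable. The special fibre of $y^2=xf(x)$ has a single node, at the origin, and the node has thickness two. Blowing it up gives a regular model. Its special fibre consists of the curve $C_1:y^2=f_1(x)$, of genus $g-1$, and a smooth conic $C_2$ meeting $C_1$ in two geometric points. The section $\infty$ meets $C_1$, and $P_0$ meets $C_2$.

We use the description of the N\'eron model by the Picard functor \cite[\S\S9.5--9.6]{BLR}. The component group has order two and is generated by $\tau$. Hence $J_f(\Q_p)=J^0\times\langle\tau\rangle$, where $J^0$ consists of the points reducing to the identity component. These are the classes of line bundles of degree zero on both components. Restriction to $C_1$ defines a homomorphism
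\[
r:J^0\longrightarrow J_1(\F_p),\qquad J_1=\operatorname{Jac}(C_1),
\]
which is surjective by Hensel's lemma and Lang's theorem.

Let $\xi\in J^0$ satisfy $2^j\xi=[P-P_0]$. Then $P$ meets $C_2$. Neither $P$ nor $P_0$ meets $C_1$, so $2^jr(\xi)=0$. Suppose that $J_1(\F_p)$ has a point of order $2^{j+1}$. Its $2^j$-torsion then maps onto a proper subgroup of $J_1(\F_p)/2J_1(\F_p)$. Thus $\cL_{p,j}(f)$ omits at least half of the classes of $J^0$, and so at least a quarter of all soluble classes.

Full level-$2^{j+1}$ structures on $J_1$ form a finite \'etale cover of the space of separable monic $f_1$ of degree $n-1$. Choose a number field over which some geometric component of this cover is defined. For large primes $p$ splitting completely in that field, the Lang--Weil estimate gives $\gg_jp^{n-1}$ polynomials $f_1$ with $f_1(0)\ne0$ and $J_1[2^{j+1}]\subset J_1(\F_p)$. Since $g-1\ge1$, these have a point of the required order. The corresponding $f$ have measure $\gg_j1/p$. Therefore $\lambda(\cL_{p,j})\le1-c_j/p$, with $c_j>0$, on a set of primes of positive density. All the other factors are at most $1$.
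\end{proof}

Applying Theorem \ref{count} with larger and larger $S$ gives the following.

\begin{Corollary}\label{zero}
Fix $j\ge0$. The average number of non-distinguished elements of $\Sel_2(J_f)$ that lie in $\cL_{p,j}(f)$ for every $p$ is zero.
\end{Corollary}

\begin{proof}[Proof of Theorem \ref{set}]
If $\alpha\in\Sel_2(C_f)$, then $-\theta\alpha\in\cL_{p,0}(f)$ for every $p$. By Corollary \ref{zero} and Proposition \ref{dist}, the average number of elements of $\Sel_2(C_f)$ other than $1$ and $-\theta$ is zero. These two classes are distinct whenever $a_n$ is not a square, and so for $100\%$ of $f$.
\end{proof}

\section{Rational points}

By Theorem \ref{set}, for $100\%$ of $f$ every $P\in C_f(\Q)$ has either $[P-\infty]$ or $[P-P_0]$ in $2J_f(\Q)$. We treat the two cases separately. Assume from now on that $g\ge3$.

\subsection{The class of $\infty$}
We use three known results.
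\begin{enumerate}
\item A curve over $\Q$ of fixed genus at least two, whose Jacobian has rank $r$, has at most $c^{1+r}$ rational points. Here $c$ depends only on the genus \cite{DGH}.
\item For even $n\ge6$, the Jacobians of the curves $y^2=x^n+c_2x^{n-2}+\dots+c_n$, with minimal integral coefficients and ordered by $\max|c_i|^{1/i}$, have 2-Selmer groups of bounded average size \cite{SW}. Summing over rescalings removes the minimality condition.
\item A non-constant arithmetic progression of $X$ integers contains $o(X)$ squares, uniformly in the progression \cite{Sz}. Clearing denominators extends this to rational numbers.
\end{enumerate}

\begin{Proposition}\label{infty}
For $100\%$ of $f\in\cF$, there is no $P\in C_f(\Q)\setminus\{\infty,P_0\}$ with $[P-\infty]\in2J_f(\Q)$.
\end{Proposition}

\begin{proof}
We may assume that $f$ is irreducible. For such a point $P=(x,y)$, the element $x-\theta$ is a square. Its norm $f(x)$ is then a non-zero square, and hence so is $x$.

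Write each $f$ of height less than $X$ as $f_0(x+m)$, where $m\in\Z$ and the coefficient $a_1$ of $f_0$ lies in $[0,n)$. Then $m$ and $\h(f_0)$ are $O(X)$, and there are $O(X^{N-1})$ possible $f_0$. Let $r(f_0)$ be the rank of the Jacobian of $y^2=f_0(x)$, a curve of genus $g-1\ge2$. Applying (2) to the polynomials $n^nf_0((x-a_1)/n)$ gives $\sum_{f_0}2^{r(f_0)}\ll X^{N-1}$. So $O(2^{-K}X^N)$ polynomials $f$ have $r(f_0)>K$.

If $r(f_0)\le K$, then by (1) the curve $y^2=f_0(x)$ has $O_K(1)$ rational points. If $P$ exists, one of these points has an $x$-coordinate $x_0$ with $x_0-m$ a square. By (3), this leaves $o(X)$ values of $m$, uniformly in $f_0$. Let $X$ and then $K$ tend to infinity.
\end{proof}

\subsection{The class of $P_0$}
Here we use the 2-adic method of Poonen and Stoll \cite{PS}. Corollary \ref{zero} allows us to apply it on an arbitrarily small disc about $P_0$, rather than on the whole curve.

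\begin{Lemma}\label{twoadic}
Let $\epsilon>0$. There are a compact open set $\mathcal U\subset\cF_2$ of relative measure at least $1-\epsilon$, on which $\Delta\neq0$, an integer $k\ge1$, and a local condition $\cL_2$ with $\lambda(\cL_2)\le2^{1-g}$, with the following property. Suppose that $f\in\mathcal U$, $P\in C_f(\Q_2)\setminus\{P_0\}$ and $\xi\in J_f(\Q_2)$ satisfy $2^j\xi=[P-P_0]$ for some $j\ge k$. Then $\xi$ has infinite order and $\delta(\xi)\in\cL_2(f)$.
\end{Lemma}

\begin{proof}
Embed the generic hyperelliptic curve in characteristic zero in its Jacobian by a Weierstrass point. The only torsion points on it are then the Weierstrass points \cite[Theorem 7.1]{PS}. So for $f_0\in\cF_2$ outside a countable union of proper subvarieties, $\Delta(f_0)\ne0$ and no $P\ne P_0$ has $[P-P_0]$ of odd order. Fix such an $f_0$.

Let $\log:J_f(\Q_2)\to\Q_2^g$ be the logarithm attached to the differentials $x^i\,dx/y$, for $0\le i<g$. It varies continuously with $f$, and its image is a lattice $\Lambda$ which is constant for $f$ near $f_0$ \cite[\S8]{PS}.

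The elements of $\bigcap_j2^jJ_{f_0}(\Q_2)$ have odd order. By compactness, if $f$ is close enough to $f_0$ and $k$ is large enough, then $[P-P_0]\in2^kJ_f(\Q_2)$ forces $P$ to be as close to $P_0$ as we wish. The function $y$ is a local coordinate at $P_0$, and
\[
\log[P-P_0]=y(P)\bigl((2/a_n,0,\dots,0)+o(1)\bigr)
\]
as $P\to P_0$, uniformly for $f$ near $f_0$. Thus $\log\xi$ is non-zero, and the line it spans is close to the first coordinate axis. Let $e$ be a primitive vector of $\Lambda$ on this axis. The class of $\log\xi$ in $\Lambda/2\Lambda$ is then $0$ or $e$.

For $f$ near $f_0$, let $\cL_2(f)$ be the preimage of $\{0,e\}$ under the surjection $J_f(\Q_2)/2J_f(\Q_2)\to\Lambda/2\Lambda$. It contains a fraction $2^{1-g}$ of the soluble classes. Finitely many disjoint compact open sets of this kind cover all but a proportion $\epsilon$ of $\cF_2$. Let $\mathcal U$ be their union, take the largest $k$, and put $\cL_2(f)=\emptyset$ outside $\mathcal U$.
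\end{proof}

\begin{proof}[Proof of Theorem \ref{points}]
Fix $\epsilon>0$, and take $\mathcal U$, $k$ and $\cL_2$ from Lemma \ref{twoadic}. After discarding a set of density at most $\epsilon$, we may assume that $f\in\mathcal U$, that $a_n$ is not a square, and that $1$ and $-\theta$ are the only distinguished Selmer elements. By Theorem \ref{set} and Proposition \ref{infty}, we may also assume that every $P\in C_f(\Q)\setminus\{\infty,P_0\}$ has $[P-P_0]\in2J_f(\Q)$.

Suppose that such a $P$ exists. If $[P-P_0]$ were divisible by every power of $2$ in $J_f(\Q)$, it would be torsion, contrary to Lemma \ref{twoadic}. So we can write $[P-P_0]=2^j\xi$, with $\xi\in J_f(\Q)$ and $j\ge1$ maximal. We also have $[P-P_0]=2^j(\xi+\tau)$, so neither $\xi$ nor $\xi+\tau$ is divisible by $2$. Hence $\delta(\xi)$ and $\delta(\xi+\tau)$ are two distinct non-distinguished Selmer elements. They lie in $\cL_{p,j}(f)$ for every $p$.

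By Corollary \ref{zero}, the case $j<k$ occurs only for a set of $f$ of density zero. If $j\ge k$, both elements lie in $\cL_2(f)$. By Theorem \ref{count}, this occurs for a set of upper density at most $\frac12\cdot4\cdot2^{1-g}=2^{2-g}$. Letting $\epsilon\to0$ completes the proof.
\end{proof}

\end{document}
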